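\documentclass{article}

\usepackage{amsmath,amssymb}

\title{Stability thresholds on abelian surfaces: the rational and the irrational values.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{example}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\Te{{\cal O}}
\newcommand\E{{\cal E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\def\qed{\hspace{\fill}$\rule{2mm}{2mm}$}

\begin{document}

\maketitle

\begin{abstract}
We determine the stability threshold, or $\delta$-invariant, of the polarized abelian surfaces. It is computed by the blowing up of a point or by a monomial valuation along an elliptic curve. For Picard number one this gives a closed formula in terms of a Pell equation. For Picard number two it gives smooth polarized surfaces with irrational stability threshold, and every real quadratic field is generated by one of these values.
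\end{abstract}

\section{Introduction.}

The stability threshold $\delta(L)$ of an ample line bundle was defined by Fujita and Odaka in \cite{FO18}, and Blum and Jonsson described it by means of valuations in \cite{BJ20}. It records how singular the divisors of $|kL|$ can be on average. For a Fano variety it detects K-stability. For an arbitrary polarized manifold it is the optimal exponent in the Moser--Trudinger inequality (see \cite{Zh24}).

Outside the Fano and toric settings, few exact values are available. The work closest to ours is due to Abban and Zhuang (see \cite{AZ23}). On a surface of Picard number one, they bound the local threshold at a point $x$ from below by $3\epsilon(L,x)/L^2$, where $\epsilon(L,x)$ is the Seshadri constant. Their bound is an equality when $\epsilon(L,x)=\sqrt{L^2}$. On abelian surfaces of Picard number one the Seshadri constants are known from \cite{St98}, \cite{Ba98} and \cite{Ba99}, and this equality holds only when $L^2$ is a square.

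A basic question is whether $\delta(L)$ must be a rational number. The answer is yes for toric varieties (see \cite{BJ20}) and for anticanonically polarized Fano varieties of dimension $n$ with $\delta<\frac{n+1}{n}$ (see \cite{LXZ22}). Irrational Seshadri constants have been found recently (see \cite{LU26} and \cite{Ro26}), and the examples of \cite{Ro26} have irrational local thresholds at very general points. This does not decide the question, because $\delta(L)$ is an infimum over all points.

In this article we solve the problem of finding the valuations which compute $\delta(L)$ on a complex abelian surface $X$. We deduce that the rationality fails for smooth polarized varieties. Our examples say nothing about the Fano case.

Let $\pi:Y\to X$ be the blowing up of the origin, with exceptional curve $E$. The expected order of vanishing at the origin is
$$
S(\ord_0)=\frac{1}{L^2}\int_0^\infty \vol(\pi^*L-\lambda E)\,d\lambda .
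$$
Let $\E(L)$ be the set of elliptic curves through the origin whose strict transform appears in the negative part of some big divisor $\pi^*L-\lambda E$. It has at most four elements. For $F\in\E(L)$ and $t\geq1$, let $\nu_{F,t}$ be the monomial valuation at the origin which gives weight $t$ to an equation of $F$ and weight $1$ to the other coordinate.

\begin{teo}\label{principal}
Let $L$ be an ample line bundle on an abelian surface $X$.
\begin{enumerate}
\item If $\E(L)$ is empty, in particular if $X$ is simple, then
$$
\delta(L)=\frac{2}{S(\ord_0)}.
$$
\item If $\E(L)$ is not empty then
$$
\delta(L)=\min_{F\in\E(L)}\ \min_{1\leq t\leq\infty}\ \frac{1+t}{S(\nu_{F,t})},
$$
where the value of the quotient at $t=\infty$ is its limit $4L\cdot F/L^2$.
\end{enumerate}
\end{teo}

In the second case a minimization in one real variable remains, and we do not give a closed formula for it. In the first case everything is reduced to a Zariski decomposition on $Y$. We carry it out for two kinds of surfaces.

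\begin{teo}\label{pell}
Let $X$ be an abelian surface with $NS(X)=\ZZ L$, where $L$ is ample and $L^2=2d$.
\begin{enumerate}
\item If $2d$ is a square then $\delta(L)=3/\sqrt{2d}$.
\item If $2d$ is not a square and $(l,k)$ is the least positive solution of $l^2-2dk^2=1$, then
$$
\delta(L)=\frac{6kl}{2l^2-1}.
$$
\end{enumerate}
\end{teo}

The first item already follows from \cite{AZ23} and \cite{St98}. By the second one, a very general principally polarized abelian surface has $\delta=36/17$.

\begin{teo}\label{irracional}
Given a real quadratic field $K$, there are a simple abelian surface $X$ and an ample line bundle $L$ on $X$ such that
$$
\QQ(\delta(L))=K.
$$
\end{teo}

The main step is a statement on curves. An irreducible curve $C$ with multiplicity $m$ at the origin and $C^2<m^2$ is invariant by the involution $(-1)$, so it has a local equation without terms of degree $m+1$. Differentiating this equation, we show that every tangent line of $C$ counts less than $m/2$ times in the tangent cone, unless $C$ is elliptic (Lemma \ref{cono}). Consequently, only the direction of an elliptic curve can give a better valuation than $\ord_0$.

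The use of symmetric curves and Kummer surfaces for Seshadri constants goes back to Bauer and Szemberg (see the appendix of \cite{Ba98}), and the differentiation of singular curves to Ein and Lazarsfeld (see \cite{EL93}). The estimate of Lemma \ref{pendiente} is a form of the flag method of Abban and Zhuang (see \cite{AZ22}). Our general references are \cite{BJ20} for thresholds and \cite{LM09} for Okounkov bodies.

\section{Preliminaries on stability thresholds.}

Let $X$ be a smooth complex projective surface and $L$ an ample line bundle. Put $N_k=h^0(kL)$. A divisor of {\it $k$-basis type} is a $\QQ$-divisor
$$
D=\frac{1}{kN_k}\sum_{i=1}^{N_k}{\rm div}(\sigma_i),
$$
where $\sigma_1,\ldots,\sigma_{N_k}$ is a basis of $H^0(kL)$. The infimum of the log canonical thresholds of these divisors is denoted by $\delta_k(L)$, and $\delta(L)=\limsup_k\delta_k(L)$.

Let $\nu$ be a nontrivial valuation with finite log discrepancy $A(\nu)$. The maximum $S_k(\nu)$ of $\nu(D)$ over the divisors of $k$-basis type is reached by any basis compatible with the filtration defined by $\nu$. The limit $S(\nu)=\lim_k S_k(\nu)$ exists. If $E$ is a prime divisor on a birational model $\pi:Y\to X$, then
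$$
S(\ord_E)=\frac{1}{L^2}\int_0^\infty\vol(\pi^*L-\lambda E)\,d\lambda,
$$
which only depends on the numerical class of $L$. These facts and the next theorem are proved in \cite{BJ20}.

\begin{teo}\label{bj}
With this notation:
\begin{enumerate}
\item $\delta(L)=\lim_k\delta_k(L)=\inf_\nu A(\nu)/S(\nu)$.
\item Given $\eta>0$ there is $k_0$ such that $S_k(\nu)\leq(1+\eta)S(\nu)$ for all $k\geq k_0$ and all $\nu$.
\end{enumerate}
\end{teo}

\begin{defin}
Let $(u,w)$ be analytic coordinates at a point of $X$ and let $t\geq1$. The monomial valuation of weight $t$ along the germ $\{w=0\}$ is
$$
\nu_t\Big(\sum c_{ij}u^iw^j\Big)=\min\{i+tj\,|\,c_{ij}\neq0\}.
$$
\end{defin}

It only depends on $t$ and on the germ, and it does not change if we add to $w$ a series in $u$ of order $\geq t$. Its log discrepancy is $1+t$. When $t$ is rational it is a multiple of a divisorial valuation.

By a theorem of Varchenko (see \cite{KSC04}, Theorem 6.40), the log canonical threshold of an effective $\QQ$-divisor $D$ at a point of a smooth surface is the infimum of $(1+t)/\nu_t(D)$ over all smooth germs at that point and all rational $t\geq1$.

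\begin{cor}\label{monomiales}
Suppose that $S(\nu_t)\leq\theta(1+t)$ for every monomial valuation of rational weight at every point of $X$. Then $\delta(L)\geq1/\theta$.
\end{cor}
{\bf Proof:} Take $\eta$ and $k\geq k_0$ as in Theorem \ref{bj}. A divisor $D$ of $k$-basis type satisfies $\nu_t(D)\leq(1+\eta)\theta(1+t)$ for all these valuations. Hence $\lct(D)\geq1/((1+\eta)\theta)$. We let $k\to\infty$ and then $\eta\to0$. \qed

\section{Preliminaries on weighted blowing ups.}\label{explosiones}

Fix coordinates $(u,w)$ at a point and an integer $s\geq1$. Let $\pi:Y\to X$ be the blowing up of the ideal $(u^s,w)$. The reduced exceptional curve $E$ satisfies $\ord_E=\nu_s$ and $E^2=-1/s$. The strict transform of a curve $C$ satisfies
$$
\tilde C\cdot E=\frac{\nu_s(C)}{s},\qquad \tilde C^2=C^2-\frac{\nu_s(C)^2}{s}.
$$
Let $p$ be the point where $E$ meets the strict transform of $\{w=0\}$. It is a smooth point of $Y$, with coordinates $(u,w/u^s)$.

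Let $T$ be the supremum of the numbers $\lambda$ such that $\pi^*L-\lambda E$ is big. For $0\leq\lambda<T$ we consider the Zariski decomposition and two functions attached to it:
$$
\pi^*L-\lambda E=P(\lambda)+N(\lambda),\qquad h(\lambda)=P(\lambda)\cdot E,\qquad n(\lambda)=\ord_p(N(\lambda)|_E).
$$
We will need the following result (see \cite{LM09}, Theorem 6.4, and \cite{KLM12}, Section 2). When $s>1$ it is applied on the minimal resolution of $Y$, which gives the same functions $h$ and $n$.

\begin{prop}\label{poligono}
With this notation:
\begin{enumerate}
\item The curve $E$ is not a component of $N(\lambda)$. The coefficients of $N(\lambda)$ vanish for small $\lambda$. They are continuous, nondecreasing and piecewise affine, with finitely many pieces, all defined over $\QQ$.
\item The Okounkov body of $L$ with respect to the flag $(E,p)$ is the closure of
$$
\{(\lambda,y)\,|\,0\leq\lambda<T,\ n(\lambda)\leq y\leq n(\lambda)+h(\lambda)\}.
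$$
It is convex and its area is $L^2/2$. In particular, $n+h$ is concave.
\end{enumerate}
\end{prop}

Intersecting the Zariski decomposition with $E$, we get
\begin{equation}\label{grado}
h(\lambda)+N(\lambda)\cdot E=\frac{\lambda}{s}.
\end{equation}
The coordinates of the barycenter of the Okounkov body are
\begin{equation}\label{baricentro}
S(\nu_s)=\frac{2}{L^2}\int_0^T\lambda\, h\,d\lambda,\qquad
B=\frac{2}{L^2}\int_0^T\Big(n+\frac h2\Big)h\,d\lambda.
\end{equation}

\begin{lemma}\label{pendiente}
If $(1+s)B\leq S(\nu_s)$, then for every $t\geq s$
$$
\frac{S(\nu_t)}{1+t}\leq\frac{S(\nu_s)}{1+s}.
$$
\end{lemma}
{\bf Proof:} Let $\sigma$ be a nonzero section of $kL$. Among the monomials $u^iw^j$ of its local expansion with $i+sj=\nu_s(\sigma)$, take the one with the least exponent $j=j(\sigma)$. The valuation of the flag $(E,p)$ is $\sigma\mapsto(\nu_s(\sigma),j(\sigma))$. The presence of this monomial shows that
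$$
\nu_t(\sigma)\leq\nu_s(\sigma)+(t-s)j(\sigma).
$$
Two filtrations of a finite dimensional vector space have a common compatible basis. Take such a basis of $H^0(kL)$ for $\nu_t$ and for the flag valuation, add the inequalities of its elements and divide by $kN_k$. The left side is $S_k(\nu_t)$.

The flag valuation takes each of its $N_k$ values exactly once on this basis. After division by $k$, these values become equidistributed in the Okounkov body (see \cite{BJ20}, Section 2). In the limit we obtain
$$
S(\nu_t)\leq S(\nu_s)+(t-s)B\leq\frac{1+t}{1+s}\,S(\nu_s).
$$ \qed

\section{Stability thresholds on abelian surfaces.}

From now on $X$ is an abelian surface. We say that $(u,v)$ are {\it linear coordinates} at the origin if they come from linear coordinates of the universal covering $\CC^2$. The involution $(-1)$ changes the sign of both, and it acts trivially on $NS(X)$.

\subsection{Negative curves and their tangent cones.}

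Let $(u,v)$ be linear coordinates, so that $\partial=\partial/\partial u$ is a global vector field. Let $C$ be an irreducible curve through the origin. When $f$ runs over the local equations of $C$, the functions $\partial f|_C$ define a section
$$
\partial C\in H^0(\Te_C(C)).
$$
If $\partial C=0$, then $C$ is invariant by the flow of $\partial$. In this case $C$ is the Zariski closure of the image of the line $\{v=0\}$, so it is an elliptic curve with germ $\{v=0\}$.

\begin{lemma}\label{derivada}
Let $Y$ be the blowing up of $(u^s,v)$. If $\partial C\neq0$ then $\tilde C^2\geq-\tilde C\cdot E$.
\end{lemma}
{\bf Proof:} The local intersection number of two germs satisfies $I_0(f,g)\geq\nu_s(f)\nu_s(g)/s$, as one sees with the substitution $v=z^s$. Let $f$ be an equation of $C$ at the origin and $\mu=\nu_s(f)$. We have $\nu_s(\partial f)\geq\mu-1$. Since $\partial C$ is a nonzero section of a line bundle of degree $C^2$,
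$$
C^2\geq I_0(f,\partial f)\geq\frac{\mu(\mu-1)}{s}.
$$
Thus $\tilde C^2=C^2-\mu^2/s\geq-\mu/s=-\tilde C\cdot E$. \qed

\begin{lemma}\label{simetrica}
Let $C$ be an irreducible curve with multiplicity $m$ at the origin and $C^2<m^2$. Then $C$ is invariant by $(-1)$. In linear coordinates it has a local equation
$$
f=f_m+f_{m+2}+f_{m+4}+\ldots,
$$
where $f_i$ is homogeneous of degree $i$.
\end{lemma}
{\bf Proof:} The curve $(-1)C$ is numerically equivalent to $C$ and has multiplicity $m$ at the origin. If it were different from $C$, we would have $C^2=C\cdot(-1)C\geq m^2$.

Let $g$ be any local equation. Then $g(-z)=\phi(z)g(z)$, where $\phi$ is a unit and $\phi(0)=(-1)^m$. Therefore $f(z)=g(z)+(-1)^mg(-z)$ is $g$ times a unit, and it has the required form. \qed

\begin{lemma}\label{cono}
Let $C$ be as in the previous lemma and suppose that $\partial C\neq0$. If $v^j$ divides $f_m$, then $2j<m$.
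\end{lemma}
{\bf Proof:} We can suppose that $j\geq1$. Let $\pi:Y\to X$ be the ordinary blowing up of the origin. Let $p\in E$ be the direction $\{v=0\}$, with coordinates $u$ and $y=v/u$.

The germ $\partial f$ has multiplicity at least $m-1$. So we can divide $\pi^*\partial C$ by the $(m-1)$-th power of the equation of $E$. The result is a nonzero section $\sigma$ of
$$
\Te_{\tilde C}(\pi^*C-(m-1)E),
$$
a line bundle of degree $C^2-m(m-1)<m$ on the integral curve $\tilde C$.

Near $p$, the curve $\tilde C$ and the section $\sigma$ are given respectively by
$$
f_m(1,y)+u^2f_{m+2}(1,y)+\ldots\quad\hbox{and}\quad
(\partial f_m)(1,y)+u^2(\partial f_{m+2})(1,y)+\ldots
$$
Because $\partial v=0$, the power $v^j$ also divides $\partial f_m$. Hence both series belong to the ideal $(u^2,y^j)$, which has colength $2j$. The scheme of zeros of $\sigma$ has length at least $2j$, and we conclude that $2j<m$. \qed

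\subsection{Bounds for the barycenter.}

We now verify the hypothesis of Lemma \ref{pendiente}. Any smooth germ at the origin can be written, in suitable linear coordinates, as
$$
\{w=0\},\qquad w=v-\xi(u),\qquad \ord\xi\geq2,
$$
where $\xi=0$ is allowed. We use the notation of Section \ref{explosiones} for the coordinates $(u,w)$. If $s\leq\ord\xi$ then $(u^s,w)=(u^s,v)$, so the surface $Y$ is the one of Lemma \ref{derivada}.

\begin{prop}\label{casos}
The inequality $(1+s)B\leq S(\nu_s)$ holds in each of these cases:
\begin{enumerate}
\item $s=1$ and $\{v=0\}$ is not the germ of a curve of $\E(L)$.
\item $s=\ord\xi=2$.
\item $s=\ord\xi\geq3$.
\end{enumerate}
\end{prop}
{\bf Proof:} In the first two cases we will see that
\begin{equation}\label{mitad}
2n(\lambda)\leq N(\lambda)\cdot E.
\end{equation}
This is sufficient. Indeed, (\ref{grado}) then gives $n+\frac h2\leq\frac{\lambda}{2s}\leq\frac{\lambda}{1+s}$, and we apply (\ref{baricentro}).

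{\it Case 1.} Let $\tilde C$ be a component of $N(\lambda)$ and $m=\tilde C\cdot E$. Since $\tilde C^2<0$, we have $C^2<m^2$. By the hypothesis, $\partial C\neq0$. The number $\ord_p(\tilde C|_E)$ is the exponent of $v$ in $f_m$, so it is less than $m/2$ by Lemma \ref{cono}. Adding over the components we get (\ref{mitad}).

{\it Case 2.} Write $\xi=cu^2+\ldots$ with $c\neq0$. The involution $(-1)$ preserves the ideal $(u^2,v)$, so it acts on $Y$. It fixes the numerical class of $\pi^*L-\lambda E$, and therefore the divisor $N(\lambda)$. In the coordinate $y=v/u^2$ of $E$, the point $p$ is $y=c$ and its image is $y=-c$. These are two different smooth points of $Y$ where $N(\lambda)|_E$ has order $n(\lambda)$. This proves (\ref{mitad}).

{\it Case 3.} If $n$ vanishes identically, then (\ref{mitad}) holds and we are done. Otherwise, let $\lambda_1>0$ be the infimum of the numbers $\lambda$ with $n(\lambda)>0$. Put $h_1=h(\lambda_1)$, so that $h_1\leq\lambda_1/s$.

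Let us see that $T$ is close to $\lambda_1$. Take an open interval in $(\lambda_1,T)$ where $N(\lambda)$ is affine. Its derivative $N'$ is an effective divisor. On this interval $N(\lambda)$ has a component $\tilde C$ through $p$, and $\tilde C\cdot E\geq1$ because $p$ is a smooth point of $Y$. The strict transform of $\{v=0\}$ does not pass through $p$, so $\partial C\neq0$.

Let $\gamma\geq0$ be the coefficient of $\tilde C$ in $N'$. We differentiate the equality $P(\lambda)\cdot\tilde C=0$ and apply Lemma \ref{derivada}:
$$
-E\cdot\tilde C=N'\cdot\tilde C\geq\gamma\,\tilde C^2\geq-\gamma\,E\cdot\tilde C.
$$
Thus $\gamma\geq1$ and $N'\cdot E\geq1$. By (\ref{grado}), the slope of $h$ is at most $\frac1s-1$ on all of $(\lambda_1,T)$. Since $h\geq0$,
$$
T-\lambda_1\leq\frac{s\,h_1}{s-1}\leq\frac{\lambda_1}{s-1}\leq\frac{\lambda_1}{2}.
$$

Now consider the concave function $g=n+h$. It satisfies $g(0)=0$, $g(\lambda_1)=h_1$ and $g\leq\lambda/s$. On $[0,\lambda_1]$ we have $h=g\geq h_1\lambda/\lambda_1$. On $[\lambda_1,T)$ we have $g\leq h_1\lambda/\lambda_1\leq\frac32h_1$, so
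$$
h(2h-g)\geq-\frac{g^2}{8}\geq-\frac{9}{32}h_1^2
$$
on that interval. It follows that
$$
\int_0^Th(2h-g)\,d\lambda\geq\Big(\frac13-\frac{9}{64}\Big)h_1^2\lambda_1\geq0.
$$
Finally, $n+\frac h2=\frac34g-\frac14(2h-g)$. Using $s\geq3$ in the last step, we obtain
$$
\int_0^T\Big(n+\frac h2\Big)h\,d\lambda\leq\frac34\int_0^Tgh\,d\lambda\leq\frac{3}{4s}\int_0^T\lambda h\,d\lambda\leq\frac{1}{1+s}\int_0^T\lambda h\,d\lambda.
$$ \qed

\subsection{The valuations which compute the threshold.}

Note first that the supports of the divisors $N(\lambda)$ increase with $\lambda$ and are negative definite. Hence $\E(L)$ has at most $\rho(X)\leq4$ elements.

\begin{lemma}\label{infinito}
Let $F$ be an elliptic curve through the origin. The function $(1+t)/S(\nu_{F,t})$ is continuous for $t\geq1$, and it tends to $4L\cdot F/L^2$ when $t\to\infty$.
\end{lemma}
{\bf Proof:} For $t\leq t'$ we have $\nu_{F,t}\leq\nu_{F,t'}\leq\frac{t'}{t}\nu_{F,t}$ on sections, and this gives the continuity. Let $\sigma$ be a nonzero section of $kL$. After removing its zero along $F$, it restricts to a nonzero section of degree $kL\cdot F$ on $F$. Thus
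$$
t\ord_F(\sigma)\leq\nu_{F,t}(\sigma)\leq t\ord_F(\sigma)+kL\cdot F,
$$
and $S(\nu_{F,t})/t$ tends to $S(\ord_F)$. On $X$ every pseudoeffective class is nef, so $\vol(L-\lambda F)=\max\{0,L^2-2\lambda L\cdot F\}$. Integrating, $S(\ord_F)=L^2/(4L\cdot F)$. \qed

\medskip

{\bf Proof of Theorem \ref{principal}:} Let $1/\theta$ be the value claimed for $\delta(L)$. The minimum in the second item exists by Lemma \ref{infinito}. Since $\nu_{F,1}=\ord_0$, in both items we have $S(\ord_0)\leq2\theta$. Theorem \ref{bj} gives $\delta(L)\leq1/\theta$.

For the opposite inequality we use Corollary \ref{monomiales}. Let $\nu_t$ be a monomial valuation of rational weight. The translations preserve the numerical class of $L$, so we can suppose that it is centered at the origin. Write its germ as $\{v=\xi(u)\}$ with $\ord\xi\geq2$.

If $\{v=0\}$ is not the germ of a curve of $\E(L)$, then the first case of Proposition \ref{casos} and Lemma \ref{pendiente} give
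$$
\frac{S(\nu_t)}{1+t}\leq\frac{S(\ord_0)}{2}\leq\theta.
$$
Suppose that $\{v=0\}$ is the germ of $F\in\E(L)$. If $t\leq\ord\xi$, then $\nu_t=\nu_{F,t}$ and $S(\nu_t)\leq\theta(1+t)$ by the definition of $\theta$. If $t>s=\ord\xi$, then $\nu_s=\nu_{F,s}$, and the other two cases of the proposition give
$$
\frac{S(\nu_t)}{1+t}\leq\frac{S(\nu_{F,s})}{1+s}\leq\theta.
$$ \qed

\begin{rem}
The elliptic curves cannot be left out. On a product of two elliptic curves, take the product of two line bundles of degrees $a>b>0$. Then $S(\ord_0)=(a+b)/2$, while one of the factors has $S(\ord_F)=a/2$. So $\delta(L)\leq2/a<2/S(\ord_0)$.
\end{rem}

In the rest of the article $\pi:Y\to X$ is the ordinary blowing up of the origin.

\begin{cor}\label{cuerpo}
Let $X$ be simple and let $T$ be the pseudoeffective threshold of $E$ with respect to $L$. Then $\QQ(\delta(L))=\QQ(T)$, and this field has degree at most two.
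\end{cor}
{\bf Proof:} By Proposition \ref{poligono}, the function $\vol(\pi^*L-\lambda E)=P(\lambda)^2$ is given on $[0,T]$ by finitely many rational polynomials of degree at most two, with rational breakpoints. The last one, $q$, vanishes at $T$. Hence $T$ has degree at most two and $S(\ord_0)\in\QQ(T)$.

If $T$ is irrational, its conjugate $T'$ is the other root of $q$. The difference between $L^2S(\ord_0)$ and its conjugate is then $\int_{T'}^Tq\,d\lambda\neq0$. We conclude by Theorem \ref{principal}. \qed

\section{Stability thresholds on abelian surfaces with Picard number one.}

Let $NS(X)=\ZZ L$ with $L$ ample and $L^2=2d$. Let $\epsilon$ be the Seshadri constant of $L$, that is, the largest $\lambda$ such that $\pi^*L-\lambda E$ is nef. Its value is known (see \cite{Ba99}, Theorem 6.1):

\begin{teo}\label{bauer}
If $2d$ is a square, then $\epsilon=\sqrt{2d}$. Otherwise $\epsilon=2dk/l$, where $(l,k)$ is the least positive solution of $l^2-2dk^2=1$.
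\end{teo}

{\bf Proof of Theorem \ref{pell}:} The surface $X$ is simple, so $\delta(L)=2/S(\ord_0)$. If $\epsilon=\sqrt{2d}$, the volume of $\pi^*L-\lambda E$ is $2d-\lambda^2$ until it vanishes. Then $S(\ord_0)=\frac23\sqrt{2d}$.

Suppose that $\epsilon<\sqrt{2d}$. The nef cone of $Y$ is spanned by $\pi^*L$ and $\pi^*L-\epsilon E$. By duality, the pseudoeffective cone is spanned by $E$ and $\pi^*L-TE$, with $T=2d/\epsilon$. The last class has negative square, so its ray contains an irreducible curve. Thus
$$
P(\lambda)=\frac{T-\lambda}{T-\epsilon}\,(\pi^*L-\epsilon E)\qquad\hbox{for }\epsilon\leq\lambda<T.
$$
The region under the graph of $h$ is the triangle with vertices $(0,0)$, $(\epsilon,\epsilon)$ and $(T,0)$. By (\ref{baricentro}) and Theorem \ref{bauer},
$$
S(\ord_0)=\frac{\epsilon+T}{3}=\frac13\Big(\frac{2dk}{l}+\frac lk\Big)=\frac{2l^2-1}{3kl}.
$$ \qed

\begin{example}
For $d=1,2,3,4,5$ the stability thresholds are
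$$
\frac{36}{17},\qquad\frac32,\qquad\frac{60}{49},\qquad\frac{18}{17},\qquad\frac{684}{721}.
$$
\end{example}

\section{Stability thresholds on abelian surfaces with real multiplication.}

Fix a positive integer $e$ which is not a square. We work on an abelian surface $X$ with
$$
NS(X)=\ZZ\Theta\oplus\ZZ W,\qquad\Theta^2=2,\qquad\Theta\cdot W=0,\qquad W^2=-8e.
$$
Such a surface exists. Indeed, let $U$ be the hyperbolic plane. Every primitive sublattice of $U^3$ of signature $(1,1)$ is the N\'eron--Severi lattice of an abelian surface (see \cite{Mo84}, Section 1), and we can take $\Theta=(1,1)$ and $W=(1,-4e)$ in two different copies of $U$. The lattice does not represent zero, so $X$ is simple.

Changing the sign if necessary, $\Theta$ is a principal polarization. We represent it by a symmetric smooth curve of genus two, which contains exactly six points of $X[2]$. We keep the names $\Theta$ and $W$ for the inverse images on $Y$.

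\subsection{A face of the nef cone.}

Let $C$ be the image of $\Theta$ by the multiplication by two. This is the curve used by Steffens in \cite{St98}. The multiplication is \'etale, and it is birational on $\Theta$ because no nonzero translation preserves $\Theta$. Hence $C$ is irreducible, $C\equiv4\Theta$, and its multiplicity at the origin is six. The three classes
$$
\tilde C\equiv4\Theta-6E,\qquad M=3\Theta-4E,\qquad W
$$
are orthogonal, with $\tilde C^2=-4$ and $M^2=2$.

The next two lemmas are close to results of Bauer and Schmidt on submaximal curves on surfaces with real multiplication (see \cite{BS22}). We prove the statements that we need.

\begin{lemma}\label{kummer}
Every irreducible curve $D\subset X$ satisfies $\tilde D^2\geq-4$.
\end{lemma}
{\bf Proof:} We can suppose that $\tilde D^2<0$. Then $D$ is symmetric by Lemma \ref{simetrica}. The blowing up of $X$ at the sixteen points of $X[2]$ is a double covering of the smooth Kummer surface. The strict transform $D'$ of $D$ on it is the inverse image of an irreducible curve $R$. On a K3 surface $R^2\geq-2$, so $\tilde D^2\geq D'^2=2R^2\geq-4$. \qed

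\begin{lemma}\label{cara}
If $x$ and $b$ are real numbers with $x\geq2\sqrt e\,|b|$, then $Q=xM+bW$ is nef.
\end{lemma}
{\bf Proof:} We have $Q^2\geq0$ and $Q\cdot\Theta\geq0$, so $Q$ lies in the closed positive cone. Moreover, $Q\cdot E=4x\geq0$ and $Q\cdot\tilde C=0$.

Suppose that $Q\cdot\tilde D<0$ for an irreducible curve $D\neq C$. Write $\tilde D\equiv\alpha\Theta+\gamma W-mE$ with integer coefficients. Its projection to the orthogonal complement of $\tilde C$ is
$$
Z=\tilde D+\frac{\tilde D\cdot\tilde C}{4}\,\tilde C\equiv zM+\gamma W,\qquad z=\frac{\tilde D\cdot M}{2}=3\alpha-2m\in\ZZ.
$$
The divisor $Z$ is effective and $Q\cdot Z<0$. Therefore it is not in the closed positive cone, and $Z^2<0$. By Lemma \ref{kummer},
$$
-4\leq\tilde D^2\leq Z^2=2(z^2-4e\gamma^2)<0.
$$
Then $z^2-4e\gamma^2$ is $-1$ or $-2$. Both values are impossible modulo $4$. \qed

\subsection{Irrational stability thresholds.}

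\begin{teo}\label{formula}
Let $L\equiv a\Theta+bW$, where $a>0$ and $b$ are integers, and put $\beta=2\sqrt e\,|b|$. If $a\geq3\beta$, then $L$ is ample and
$$
\delta(L)=\frac{36\,(a^2-\beta^2)}{17a^3-27a\beta^2+6\beta^3}.
$$
\end{teo}
{\bf Proof:} The class $L$ is ample because $L^2=2(a^2-\beta^2)>0$ and $L\cdot\Theta>0$. For any $\lambda$,
$$
\pi^*L-\lambda E\equiv\big((3a-2\lambda)M+bW\big)+\frac{3\lambda-4a}{2}\,\tilde C.
$$
At $\lambda=4a/3$ this class is $\frac a3M+bW$, which is nef by Lemma \ref{cara}. So $\pi^*L-\lambda E$ is nef for $0\leq\lambda\leq4a/3$.

For $4a/3\leq\lambda\leq(3a-\beta)/2$, the same lemma shows that the displayed formula is the Zariski decomposition. The volume is $2(3a-2\lambda)^2-2\beta^2$, and it vanishes at $T=(3a-\beta)/2$. With the substitution $x=3a-2\lambda$ in the second interval,
\begin{align*}
L^2\,S(\ord_0)&=\int_0^{4a/3}(2a^2-2\beta^2-\lambda^2)\,d\lambda+\int_\beta^{a/3}(x^2-\beta^2)\,dx\\
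&=\Big(\frac{152}{81}a^3-\frac83a\beta^2\Big)+\Big(\frac{1}{81}a^3-\frac13a\beta^2+\frac23\beta^3\Big)\\
&=\frac19\,(17a^3-27a\beta^2+6\beta^3).
\end{align*}
Since $X$ is simple, Theorem \ref{principal} gives the formula. \qed

\medskip

{\bf Proof of Theorem \ref{irracional}:} Write $K=\QQ(\sqrt e)$. Take $b=1$ and an integer $a\geq6\sqrt e$ in Theorem \ref{formula}. Then $\beta^2=4e$ is rational and $\beta^3=8e\sqrt e$, so $\delta(L)$ generates $K$. \qed

\begin{example}
For $e=2$ and $L\equiv9\Theta+W$ we have $L^2=146$ and
$$
\delta(L)=\frac{876}{3483+32\sqrt2}.
$$
\end{example}

\begin{cor}
In every dimension $\geq2$, each real quadratic field is generated by the stability threshold of a polarized abelian variety.
\end{cor}
{\bf Proof:} By a theorem of Zhuang (see \cite{Zhu20}), the exterior product of two ample line bundles on smooth projective varieties satisfies $\delta(L_1\boxtimes L_2)=\min\{\delta(L_1),\delta(L_2)\}$. A line bundle of degree one on an elliptic curve has $\delta=2$. The bundles used in the proof of Theorem \ref{irracional} have $a\geq9$ and $\delta(L)\leq36a^2/(14a^3)<1$. So the threshold does not change when we multiply by principally polarized elliptic curves. \qed

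\begin{thebibliography}{99}

\bibitem{AZ22} H. Abban, Z. Zhuang. {\it K-stability of Fano varieties via admissible flags.} Forum Math. Pi {\bf 10} (2022), e15.

\bibitem{AZ23} H. Abban, Z. Zhuang. {\it Seshadri constants and K-stability of Fano manifolds.} Duke Math. J. {\bf 172} (2023), 1109--1144.

\bibitem{Ba98} Th. Bauer. {\it Seshadri constants and periods of polarized abelian varieties.} With an appendix by Th. Bauer and T. Szemberg. Math. Ann. {\bf 312} (1998), 607--623.

\bibitem{Ba99} Th. Bauer. {\it Seshadri constants on algebraic surfaces.} Math. Ann. {\bf 313} (1999), 547--583.

\bibitem{BS22} Th. Bauer, M. Schmidt. {\it Seshadri constants on principally polarized abelian surfaces with real multiplication.} Math. Z. {\bf 300} (2022).

\bibitem{BJ20} H. Blum, M. Jonsson. {\it Thresholds, valuations, and K-stability.} Adv. Math. {\bf 365} (2020), 107062.

\bibitem{EL93} L. Ein, R. Lazarsfeld. {\it Seshadri constants on smooth surfaces.} Ast\'erisque {\bf 218} (1993), 177--186.

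\bibitem{FO18} K. Fujita, Y. Odaka. {\it On the K-stability of Fano varieties and anticanonical divisors.} Tohoku Math. J. {\bf 70} (2018), 511--521.

\bibitem{KSC04} J. Koll\'ar, K. E. Smith, A. Corti. {\it Rational and nearly rational varieties.} Cambridge University Press, 2004.

\bibitem{KLM12} A. K\"uronya, V. Lozovanu, C. Maclean. {\it Convex bodies appearing as Okounkov bodies of divisors.} Adv. Math. {\bf 229} (2012), 2622--2639.

\bibitem{LU26} A. Laface, L. Ugaglia. {\it Irrational Seshadri constants from dihedral orbits.} arXiv:2609.26521.

\bibitem{LM09} R. Lazarsfeld, M. Musta\c{t}\u{a}. {\it Convex bodies associated to linear series.} Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 783--835.

\bibitem{LXZ22} Y. Liu, C. Xu, Z. Zhuang. {\it Finite generation for valuations computing stability thresholds and applications to K-stability.} Ann. of Math. {\bf 196} (2022), 507--566.

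\bibitem{Mo84} D. R. Morrison. {\it On K3 surfaces with large Picard number.} Invent. Math. {\bf 75} (1984), 105--121.

\bibitem{Ro26} S. Rollenske. {\it Transforming local positivity: from minimal valuations to irrational Seshadri constants.} arXiv:2611.18289.

\bibitem{St98} A. Steffens. {\it Remarks on Seshadri constants.} Math. Z. {\bf 227} (1998), 505--510.

\bibitem{Zh24} K. Zhang. {\it A quantization proof of the uniform Yau--Tian--Donaldson conjecture.} J. Eur. Math. Soc. {\bf 26} (2024).

\bibitem{Zhu20} Z. Zhuang. {\it Product theorem for K-stability.} Adv. Math. {\bf 371} (2020), 107250.

\end{thebibliography}

\end{document}
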